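\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Viol}{\mathrm{Viol}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\KL}{\mathrm{KL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Limits of algebraic algorithms over sparse random formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The overlap gap method of Gamarnik and Sudan turns the clustering of solutions into lower bounds for algorithms that respond stably to their input. It supplies the main rigorous evidence that random $k$-SAT is hard above clause density of order $2^k\log k/k$. This evidence has a well known weakness: the solutions of random $k$-XORSAT are clustered too, yet Gaussian elimination, which is unstable, finds them.

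We prove the $k$-SAT lower bound for two classes of algorithms that contain all local algorithms and also perform linear algebra. The first consists of all bounded degree polynomials over $\FF_2$ in the signs of the literals, with coefficients depending arbitrarily on the hypergraph. This class solves every satisfiable XORSAT instance. The second alternates local computation with adaptively chosen, slightly noisy Gaussian eliminations. Above density $C(\epsilon)2^k\log k/k$, every algorithm in either class violates at least $1-\epsilon$ times as many clauses as a random assignment. This density is optimal up to the constant. The proof makes no use of stability. It rests on a bound for the number of linear relations that a random hypergraph can support.
\end{abstract}

\section{Introduction}

Many search problems on sparse random structures have solutions long after all known efficient algorithms stop finding them. The standard example is a random $k$-SAT formula with $n$ variables and $\alpha n$ clauses. It is satisfiable up to $\alpha\approx 2^k\ln 2$~\cite{DSS}, while the algorithm {\tt Fix} of Coja-Oghlan~\cite{CO} succeeds up to $\alpha\approx 2^k\ln k/k$, and no polynomial time algorithm is known to improve on this by a constant factor. The latter density is also where the solutions break into well separated clusters~\cite{AC}.

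Gamarnik and Sudan~\cite{GS} were the first to deduce a lower bound from clustering. They showed that two large independent sets of a random regular graph never have an intersection of intermediate size. A local algorithm run on gradually perturbed randomness produces every intersection size, so it cannot find such sets. The method has since given sharp thresholds for independent sets~\cite{RV,Wein} and spin glasses~\cite{HS}, and has been extended to real polynomials of low degree and to shallow Boolean circuits~\cite{GJW}. Gamarnik and Sudan applied it to Not-All-Equal-$k$-SAT~\cite{GS2}. Bresler and Huang~\cite{BH} proved that local algorithms and real polynomials of low degree fail on random $k$-SAT above density about $4.911\cdot 2^k\ln k/k$.

All of these arguments need the output to move only a little when the input does. This is a real restriction. Random $k$-XORSAT is satisfiable up to a density close to $1$~\cite{PS} and is clustered from density about $\ln k/k$~\cite{IKKM,AM}, and the overlap gap method applies to it~\cite{Yung}. Gaussian elimination nonetheless solves it whenever it can be solved. Hybrids of elimination and local search are also strong algorithms for Max-$k$-XOR~\cite{Shutty}, and other easy problems with an overlap gap are known~\cite{LiS}. An argument that uses only clustering and stability therefore cannot tell $k$-SAT from an easy problem. One would like to know whether the barrier at $2^k\log k/k$ is still there when linear algebra is allowed.

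We show that it is, for two classes which together we call \emph{algebraic algorithms}. An algorithm of the first class may study the hypergraph of the formula without any computational limit, as in~\cite{FJ}, and then outputs polynomials of bounded degree over $\FF_2$ in the signs of the literals. Degree one already suffices to solve XORSAT. An algorithm of the second class repeatedly sets up a sparse linear system, using the signs and the solutions of the earlier systems, and solves all but an arbitrarily small random fraction of its equations. Both classes contain the local algorithms. We prove that above density $C2^k\log k/k$ no algebraic algorithm does appreciably better than guessing. Since {\tt Fix} can be simulated by a local algorithm up to small errors~\cite{BH}, this density has the right order. To our knowledge this is the first lower bound at the algorithmic threshold of random $k$-SAT for a class of algorithms that solves XORSAT. The same method shows that linear algebra is of limited use even for linear constraints once there are many of them. For random Max-$k$-XOR at large density, algebraic algorithms obtain only an $O(\log k/\sqrt k)$ fraction of the optimal advantage.

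Here is the idea. In an algebraic algorithm each variable computes its value from finitely many bits, and the bits of the variables in one clause are independent except for linear relations. A random hypergraph supports hardly more relations than there are bits. We use this to reveal the bits in an order such that each bit is tied, on average, by a bounded number of clauses. We then stop at the last moment when the entropy of the output exceeds a large multiple of $\log k/k$ per variable. At that moment the first moment method shows that no progress has been made, and that the risk of violation is spread thinly over very many clauses. One step later there is too little entropy left to make progress. The step in between is where Gaussian elimination can jump across the overlap gap. But that step is linear, and so it can influence only about $k^{O(1)}n$ clauses. This is enough for XORSAT, which has fewer than $n$ clauses, and it is not enough for $k$-SAT.

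Several ingredients are borrowed. Stopping when the conditional entropy has order $\log k/k$ is an idea of~\cite{BH}. Counting bounds in the form of entropy inequalities appear in~\cite{RV,BS}. We regularize polynomials in the manner of Green and Tao~\cite{GT}, using a theorem of Tao and Ziegler~\cite{TZ}, and we remove global correlations by pinning, as in~\cite{Mon}. The random delays that define our order of revelation were suggested by spatial coupling~\cite{KRU} and by the random radii of~\cite{LS}.

Our results have limits. They concern two restricted classes and not all polynomial time algorithms. The degree and the number of rounds are arbitrary but fixed, and we do not determine the best constant $C$. Noiseless elimination is covered only when the matrix is determined by the hypergraph. We do not claim that our classes contain the real polynomials of~\cite{BH}.

Section~\ref{sec:prelim} gives the definitions and the main result, Theorem~\ref{thm:main}. It also states two secondary results. Theorem~\ref{thm:limits} limits every random assignment that has a structure we call a tower, and Theorem~\ref{thm:towers} says that algebraic algorithms have towers. Section~\ref{sec:main} derives the main result from these two, and Section~\ref{sec:limits} proves Theorem~\ref{thm:limits}. Theorem~\ref{thm:towers} is proved in Sections~\ref{sec:lemmas}--\ref{sec:elim}.

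\section{Preliminaries and main result}\label{sec:prelim}

Logarithms, entropy $H$, mutual information $I$ and relative entropy $\KL$ are in base $2$. The parameters $k\ge3$ and $\alpha>0$ are fixed, $m=\lfloor\alpha n\rfloor$, and w.h.p.\ means with probability tending to one as $n\to\infty$.

\paragraph{Random formulas}
The random hypergraph $\HH$ consists of $m$ independent uniformly chosen $k$-tuples $c\in[n]^k$, called clauses. The signs $b=(b_{c,v})\in\FF^{km}$, one for each position of each clause, are uniform and independent of $\HH$. We write $b_c$ for the signs of $c$, and $x_c$ for the restriction of an assignment $x\in\FF^n$ to $c$. The objectives of $k$-SAT and of Max-$k$-XOR are
\[
\Viol(x)=|\{c: x_c=b_c\}|,\qquad \Adv(x)=\sum_c\prod_{v\in c}(-1)^{x_v+b_{c,v}} .
\]
The first counts violated clauses, and its mean is $2^{-k}m$ for a random assignment. The second is the number of satisfied parity equations minus the number of unsatisfied ones. Two variables are adjacent if they share a clause, and $B(v,r)$ is the ball of radius $r$ around $v$. We regard the sign $b_{c,v}$ as located at $v$.

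\paragraph{Algebraic algorithms}
In both definitions below, the algorithm may depend in any way on $\HH$ and on randomness independent of $b$. Its numerical parameters may depend on $k$ and $\alpha$ but not on $n$.

A \emph{polynomial algorithm} of degree $D$ outputs $x_v=P_v(b)$, where each $P_v$ is a polynomial over $\FF$ of degree at most $D$. This includes all circuits of bounded depth, and of any size, built from parity gates of unbounded fan-in and arbitrary gates of bounded fan-in. The matrix of an XORSAT instance is determined by $\HH$, so a generalized inverse of that matrix is an algorithm of degree one that finds a solution whenever one exists.

An \emph{elimination algorithm} has a radius $r$, a width $K$, a fixed number of rounds, and a noise rate $\sigma$, which may be any negative power of $2$. Round $i$ produces a vector $Z^i_v\in\FF^K$ at every variable, as follows. Each $v$ inspects the signs and the earlier vectors in $B(v,r)$ and writes at most $K$ affine equations in the unknowns $Z^i_u$, $u\in B(v,r)$. We require that w.h.p.\ the linear parts of all the equations of a round are linearly independent. Each equation is then discarded independently with probability $\sigma$, and $Z^i$ is a uniformly random solution of the surviving ones. At the end, $x_v$ is a function of the signs and vectors in $B(v,r)$. With no rounds at all, this is a local algorithm.

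\paragraph{Our result}

\begin{theorem}[Main]\label{thm:main}
For every $\epsilon>0$ there is a constant $C(\epsilon)$, and there is an absolute constant $C_0$, with the following property. For every $k\ge3$, every $\alpha>0$ and every polynomial or elimination algorithm, the output $x$ satisfies w.h.p.
\begin{equation}\label{eq:sat}
\Viol(x)\ \ge\ (1-\epsilon)2^{-k}m-C(\epsilon)\frac{\log k}{k}\,n .
\end{equation}
If $\alpha\ge k^7$, then w.h.p.\ it also satisfies
\begin{equation}\label{eq:xor}
\Adv(x)\ \le\ C_0\frac{\log k}{\sqrt k}\sqrt{mn}.
\end{equation}
\end{theorem}

In particular $\Viol(x)\ge(1-2\epsilon)2^{-k}m$ as soon as $\alpha\ge \epsilon^{-1}C(\epsilon)2^k\log k/k$. The constants do not depend on the degree, radius, width, number of rounds or noise rate. A Not-All-Equal solution is also a satisfying assignment, so the theorem covers that problem as well. For comparison with \eqref{eq:xor}, the maximum of $\Adv$ at large density has order $\sqrt{mn}$, uniformly in $k$~\cite{Sen,MH}.

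\paragraph{First moment preliminaries}
The only substantial property of $\HH$ that we use is the following standard bound.

\begin{proposition}\label{prop:first}
Fix an integer $M\ge0$ and a finite set $\mathcal L$. For each probability measure $\mu$ on $\mathcal L$ fix a function $F_\mu:\mathcal L^k\times\FF^{kM}\to\mathbb R$. Let $b^1,\dots,b^M$ be independent sign vectors. Then w.h.p.\ every labeling $\lambda:[n]\to\mathcal L$, with empirical distribution $\mu$, satisfies
\begin{equation}\label{eq:first}
\sum_c F_\mu(\lambda_c,b^1_c,\dots,b^M_c)\le m\log\E_\mu 2^{F_\mu}+nH(\mu)+\sqrt n ,
\end{equation}
where $\E_\mu$ refers to $k$ independent labels with law $\mu$ and to uniform signs.
\end{proposition}

\begin{proof}
By Markov's inequality a given labeling fails with probability at most $2^{-nH(\mu)-\sqrt n}$. There are polynomially many $\mu$, and at most $2^{nH(\mu)}$ labelings for each.
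\end{proof}

We apply this to countably many choices of $(M,\mathcal L,F)$. Call a deterministic sequence of hypergraphs \emph{generic} if the following hold: for each of these choices the conclusion holds with probability $1-o(1)$ over the signs, the sum of the squared degrees is $O(n)$, and only $o(n)$ clauses repeat a variable. By Markov's inequality and diagonalization, any family of hypergraphs whose probability does not tend to zero contains a generic sequence.

\paragraph{Towers}
Let $\CC$ be a set of clauses, each consisting of $k$ distinct variables of degree at most $\Delta$ in $\HH$. An \emph{arrangement} consists of a finite dimensional $\FF$-space $E_v$ for each variable and a subspace $R_c\subset\bigoplus_{v\in c}E_v$ for each $c\in\CC$. The elements of $R_c$ are called \emph{relations}. For subspaces $U_v\subset E_v$ we write $R_c(U)=R_c\cap\bigoplus_{v\in c}U_v$.

A \emph{flag} of length $T$ at $v$ is an increasing family of subspaces $U_v(t)$, $t\in\mathbb Z$, equal to $0$ for $t<0$ and to $E_v$ for $t\ge T$. Given a clause $c$, let $\xi=(\xi_u)_{u\in c}$ be independent \emph{delays} with $\pr(\xi_u=i)=2^{-i-1}$ for $i\ge0$. For $v\in c$, consider the relations in $R_c$ whose $v$-component lies in $U_v(t)$ and whose $u$-component lies in $U_u(t-1+\xi_v-\xi_u)$ for every $u\ne v$. Their $v$-components define a subspace
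\[
O_{v,c}(t,\xi)\subset U_v(t)/U_v(t-1).
\]
We call $v$ \emph{balanced} if $U_v(0)=0$ and
\begin{equation}\label{eq:load}
\sum_{c\in\CC:\,v\in c}\E_\xi\dim\big(W\cap O_{v,c}(t,\xi)\big)\le2\dim W
\end{equation}
for all $1\le t\le T$ and all subspaces $W\subset U_v(t)/U_v(t-1)$.

\begin{definition}\label{def:tower}
Fix a generic sequence of hypergraphs and $0<\eta\le1$. For each $n$, let $(b,x)$ be random signs and a random assignment. We assume only that the law of $b$ has a density, with respect to the uniform law, that is bounded independently of $n$.

An \emph{$\eta$-tower} for $x$ consists of a deterministic set $\CC$ as above with $|\CC|\ge m-\eta n$, and of levels $j=1,\dots,J$. Level $j$ is a random arrangement $(E^j_v,R^j_c)$ with flags, together with a random linear functional $X^j_v$ on each $E_v^j$. The numbers $J$ and $\Delta$, the dimensions and the flag lengths are bounded independently of $n$. Write $X_v=(X_v^j)_j$ and $X^j_c=\bigoplus_{v\in c}X^j_v$, and use $X_v^{<j}$, $X_c^{<j}$ and $X_c$ similarly. Define the \emph{deficits}
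\[
\delta_v=\E\sum_j\dim E^j_v-H(X_v),\qquad
\delta_c=k+\E\sum_j\Big(\sum_{v\in c}\dim E^j_v-\dim R^j_c\Big)-H(b_c,X_c).
\]
We require the following for all large $n$.
\begin{enumerate}
\item[(T1)] If $v$ lies in a clause of $\CC$, then $x_v$ is a function of $X_v$. For every $v$, the data $X_v^{<j}$ determine the level $j$ space and flag of $v$. They also determine $R^j_c$ and the level $j$ flags of the variables of $c$, for each $c\in\CC$ containing $v$.
\item[(T2)] Outside an event of probability $o(1)$, the restriction of $X^j_c$ to $R^j_c$ is a function of $(b_c,X_c^{<j})$.
\item[(T3)] $\sum_{c\in\CC}\delta_c+\Delta\sum_v\big(\delta_v+\sum_j\pr(v\text{ is not balanced at level }j)\big)\le\eta n$.
\item[(T4)] On average over $u,v\in[n]$, the law of $(X_u,X_v)$ is within total variation distance $\eta$ of the product of its marginals.
\end{enumerate}
\end{definition}

Thus the bits seen by a clause satisfy certain linear relations, and small deficits say that they are otherwise nearly uniform.

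\begin{theorem}\label{thm:limits}
There are constants $C'(\epsilon)$ and $C_0'$ such that if $x$ has an $\eta$-tower, then for all large $n$
\[
\E\,\Viol(x)\ge(1-\epsilon)2^{-k}m-C'(\epsilon)\frac{\log k}{k}n-O(\sqrt\eta\,n),
\]
and, if $\alpha\ge k^7$,
\[
\E\,\Adv(x)\le C_0'\frac{\log k}{\sqrt k}\sqrt{mn}+O(\sqrt\eta\,n).
\]
The constants in the terms $O(\sqrt\eta\,n)$ depend only on $k,\alpha,\epsilon$.
\end{theorem}

\paragraph{Towers from algebraic algorithms}
A polynomial algorithm can correlate all its outputs through a few global bits. We condition on those.

\begin{theorem}\label{thm:towers}
Fix a generic sequence of hypergraphs, an algebraic algorithm on it with its external randomness fixed, and $0<\eta\le 1$. Let $S$ be $\Viol(x)$ or $\Adv(x)$. Along a subsequence there is a random variable $\Gamma$, with boundedly many values, such that $\E|S-\E[S\mid\Gamma]|\le\eta n$, and such that $x$ has an $\eta$-tower conditionally on each value of $\Gamma$.
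\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Take $C(\epsilon)=C'(\epsilon)+1$, and suppose that \eqref{eq:sat} fails with probability at least $2\beta>0$ for infinitely many $n$. Then we can fix a generic sequence of hypergraphs and the external randomness so that \eqref{eq:sat} fails with conditional probability at least $\beta$. For an elimination algorithm we can do this so that its equations are still linearly independent w.h.p.

By Theorems~\ref{thm:towers} and~\ref{thm:limits}, if $\eta$ is small then along a subsequence every value of $\E[\Viol(x)\mid\Gamma]$ exceeds the right side of \eqref{eq:sat} by at least $n\log k/(2k)$. Hence
\[
\eta n\ge\E\big|\Viol(x)-\E[\Viol(x)\mid\Gamma]\big|\ge\beta n\log k/(2k),
\]
which is false for small $\eta$. The proof of \eqref{eq:xor} is the same, with $C_0=C_0'+1$. \qed

\section{Proof of Theorem~\ref{thm:limits}}\label{sec:limits}

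We may set $x_v=0$ when $v$ lies in no clause of $\CC$, since this changes the objectives by at most $2\eta n$. Sums over $c$ run over $\CC$ unless we say otherwise. By Fano's inequality, the exceptional event in (T2) changes each of the boundedly many entropies attached to a clause by $o(1)$, and we suppress these terms.

\paragraph{Two inequalities}
For probability measures $P,Q$, an event $A$ and $0<\theta\le1$, the variational formula for relative entropy, applied to $-\theta\mathbf 1_A$, gives
\begin{equation}\label{eq:DV}
P(A)\ge(1-\theta)Q(A)-\KL(P\|Q)/\theta .
\end{equation}
We also need the entropy form of the Brascamp--Lieb inequality for finite groups~\cite{Christ}. We include a short proof, by a doubling argument of the kind used in~\cite{GN,GGMT}.

\begin{lemma}\label{lem:BL}
Let $O_i$ be subspaces of $E$ and let $w_i\ge0$ satisfy $\sum_iw_i\dim(W\cap O_i)\le2\dim W$ for all subspaces $W\subset E$. Then every random linear functional $X$ on $E$ satisfies
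\[
\sum_iw_i\big(\dim O_i-H(X|_{O_i})\big)\le2\big(\dim E-H(X)\big).
\]
\end{lemma}

\begin{proof}
Let $X$ maximize $\phi(X)=2H(X)-\sum_iw_iH(X|_{O_i})$, and let $X'$ be an independent copy. The chain rule, and the fact that conditioning reduces entropy, give $2\phi(X)\le\phi(X+X')+\E\,\phi(X\mid X+X')$. So $X+X'$ is also a maximizer. Iterating squares the Fourier coefficients of the law each time, so the laws converge to the uniform law on the annihilator of some subspace $W$. The maximum is therefore
\[
2(\dim E-\dim W)-\sum_iw_i\big(\dim O_i-\dim(W\cap O_i)\big)\le2\dim E-\sum_iw_i\dim O_i. \qedhere
\]
\end{proof}

\paragraph{The information budget}
Put $L=\lceil\log k\rceil$. Shift the time axes of the levels so that their intervals $[0,T]$ occur in order and are more than $L+2$ apart. For a subspace $A\subset E^j_v$ determined by $X_v^{<j}$, let $\F_v(A)=(X_v^{<j},X^j_v|_A)$. Let $\F_v(t)$ be the information that the flags of $v$ have revealed by time $t$, and put
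\[
h(t)=\frac1n\sum_vH(x_v\mid\F_v(t)).
\]
The function $h$ is nonincreasing and is eventually zero. For $A\subset A'$ define
\[
\iota_v(A'/A)=\E\dim(A'/A)-H\big(X_v^j|_{A'}\ \big|\ x_v,\F_v(A)\big).
\]
This quantity is nonnegative and is additive along chains of subspaces. It is at least the information about $x_v$ gained in passing from $\F_v(A)$ to $\F_v(A')$.

\begin{lemma}\label{lem:budget}
For every $t$,
\[
\mathcal B(t):=\sum_c\sum_{v\in c}\sum_{i>t}\E_\xi\,\iota_v\big(O_{v,c}(i,\xi)\big)\le2nh(t)+3\eta n .
\]
\end{lemma}

\begin{proof}
Fix $v$ and $i$, and condition on $(x_v,\F_v(i-1))$. By (T1) this fixes the spaces $O_{v,c}(i,\xi)$. Up to a fixed translation, the new bits are a random functional on $U_v(i)/U_v(i-1)$. Let $g$ be its dimension minus its entropy, so that $\E g=\iota_v(U_v(i)/U_v(i-1))$. If $v$ is balanced at this level, Lemma~\ref{lem:BL} bounds the total contribution of the clauses containing $v$ by $2g$. Otherwise we bound it by $\Delta g$.

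By the chain rule, the sum of $\E g$ over $i>t$ is at most $H(x_v\mid\F_v(t))+\delta_v$. Whether $v$ is balanced at level $j$ is determined by $X_v^{<j}$, and $x_v$ is a single bit. So the part of that sum coming from unbalanced levels is at most $\delta_v+\sum_j\pr(v\text{ is not balanced at level }j)$. Now sum over $v$ and use (T3).
\end{proof}

A \emph{state} of a clause $c$ is a level $j$ together with subspaces $A_v\subset E^j_v$, $v\in c$, all of which are determined by each $X_v^{<j}$. Let $\F_c(A)$ consist of $b_c$ and of all the $\F_v(A_v)$, and let
\[
\Lambda_c(A)=\sum_{v\in c}H(x_v\mid\F_v(A_v))-H(x_c\mid\F_c(A)).
\]
This is the expected relative entropy of the law of $x_c$ given $\F_c(A)$ with respect to the product of the laws of $x_v$ given $\F_v(A_v)$. It vanishes when everything has been revealed. Let $\delta_c(A)$ be defined like $\delta_c$, but using only the levels below $j$ and the spaces $A_v$ and $R_c(A)$ at level $j$.

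\begin{lemma}\label{lem:step}
Let $A'$ be obtained from $A$ by enlarging one subspace $A_v$ to $A'_v$. Let $O$ be the sum of $A_v$ and the projection of $R_c(A')$ to $E_v^j$. Then $\delta_c(A)\le\delta_c(A')$, and
\[
\Lambda_c(A)-\Lambda_c(A')\le\iota_v(O/A_v)+\delta_c(A')-\delta_c(A).
\]
\end{lemma}

\begin{proof}
Let $Y=X_v^j|_{A'_v}$. The left side equals $I(x_v;Y\mid\F_v(A_v))-I(x_c;Y\mid\F_c(A))$. The first term is at most
\[
\iota_v(A_v'/A_v)=\iota_v(O/A_v)+\E\dim(A'_v/O)-H(Y\mid x_v,\F_v(O)).
\]
By (T2), $\F_c(A)$ determines $\F_v(O)$. Hence the second term is at least
\[
H(Y\mid\F_c(A))-H(Y\mid x_v,\F_v(O)).
\]
For the same reason $\E\dim(A'_v/O)-H(Y\mid\F_c(A))$ is nonnegative. It equals $\delta_c(A')-\delta_c(A)$, because $\dim(O/A_v)=\dim R_c(A')-\dim R_c(A)$.
\end{proof}

\paragraph{Isolating one linear step}
Fix a time $t$. Let each clause draw its delays $\xi$ conditioned on $\max_v\xi_v\le L$. This event has probability at least $1/2$. Define two states of $c$ by
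\[
A_v=U_v(t+1+L-\xi_v),\qquad V_v=U_v(t)+\big(\text{projection of }R_c(A)\text{ to }E_v\big).
\]
The spacing of the levels ensures that only one level is involved. Let $p_v$ be the law of $x_v$ given $\F_v(t)$, and let $q_{v,c}$ be its law given $\F_v(V_v)$. From now on expectations include the delays.

\begin{lemma}\label{lem:three}
We have
\begin{align}
\sum_c\E\,\Lambda_c(V)&\le 8nh(t+1)+13\eta n,\label{eq:late}\\
\sum_c\sum_{v\in c}\E\,\KL(q_{v,c}\|p_v)&\le80k^2n.\label{eq:jump}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:late} we move from $V$ to the final state and add up Lemma~\ref{lem:step}. The deficit terms total at most $\sum_c\delta_c\le\eta n$. First enlarge each $V_v$ to $A_v$. In these steps $O=V_v$, so they cost nothing. Then, for $s=t+2+L,\ t+3+L,\dots$, advance each $v\in c$ in turn to the time $i=s-\xi_v$, which exceeds $t+1$. The times of the variables never differ by more than $L+1$, so we always have a state.

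When $v$ advances to time $i$, every other $u$ is at time at most $i+\xi_v-\xi_u$. Hence $O/U_v(i-1)\subset O_{v,c}(i,\xi')$, where $\xi'$ is $\xi$ with $\xi_v$ increased by one. The conditioned probability of $\xi$ is at most four times the unconditioned probability of $\xi'$. The total cost is thus at most $4\mathcal B(t+1)+\eta n$, and Lemma~\ref{lem:budget} gives \eqref{eq:late}.

For \eqref{eq:jump}, let $V^{(i)}$ be the image of $V_v\cap U_v(i)$ in $U_v(i)/U_v(i-1)$. Additivity, and the fact that conditioning reduces entropy, give
\[
\E\,\KL(q_{v,c}\|p_v)\le\E\,\iota_v(V_v/U_v(t))\le\sum_{i>t}\E\,\iota_v(V^{(i)}).
\]
Let $\zeta$ be a fresh vector of unconditioned delays. If $\zeta_v\ge2L+1$ and $\zeta_u\le L$ for all $u\ne v$, then $i-1+\zeta_v-\zeta_u\ge t+1+L$, and so $V^{(i)}\subset O_{v,c}(i,\zeta)$. This event has probability at least $2^{-2L-2}\ge1/(16k^2)$. The left side of \eqref{eq:jump} is therefore at most $16k^2\mathcal B(t)\le80k^2n$.
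\end{proof}

\paragraph{The bound for $k$-SAT}
We may assume $\epsilon<1$. Put $\theta=\epsilon/5$, choose $\kappa$ with $e^{6-\kappa/4}\le\theta$, and let $h_0=\kappa\log k/k$. Let $t$ be the last time with $h(t)\ge h_0$. If there is no such time, take $t$ so early that nothing has been revealed at time $t+1+L$. In both cases $h(t+1)<h_0$. Put
\[
W_c=\prod_{v\in c}p_v(b_{c,v}),\qquad W'_c=\prod_{v\in c}q_{v,c}(b_{c,v}).
\]
Apply \eqref{eq:DV} conditionally on $\F_c(V)$ to the event $x_c=b_c$. With \eqref{eq:late} this gives
\begin{equation}\label{eq:phase3}
\E\,\Viol(x)\ge(1-\theta)\sum_c\E W'_c-(8h_0+13\eta)n/\theta .
\end{equation}
If there was no time with $h(t)\ge h_0$, the laws $q_{v,c}$ are deterministic. Since $H(b_c)\ge k-\delta_c$, Pinsker's inequality gives $\E W'_c\ge2^{-k}-\sqrt{\delta_c}$, and we are done. So assume $h(t)\ge h_0$.

The empirical entropy $\hat h=n^{-1}\sum_vH(p_v)$ has mean $h(t)$, and by (T4) its variance is at most $\eta$. Hence $\hat h\ge h_0/2$ with probability $1-O(\eta)$. Consider an outcome for which this holds.

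Call $k$ numbers in $[0,1]$ \emph{spread} if the product of any $k-1$ of them is at most $k^{-4}$. Choose $v_1,\dots,v_k$ uniformly and choose $y_i$ with law $p_{v_i}$, independently over $i$. The variable $G_i=-\log p_{v_i}(y_i)$ has mean $\hat h$, and $\pr(G_i>z)\le2^{-z}$ for $z\ge1$. Truncating it at $\log k$ therefore lowers its mean by at most $2/k$. Thus $\sum_i\min(G_i/\log k,1)$ is a sum of independent $[0,1]$-valued variables with mean at least $\kappa/2-2$. If the numbers $p_{v_i}(y_i)$ are not spread, this sum is less than $5$. By the Chernoff bound, that has probability at most $e^{6-\kappa/4}\le\theta$.

Let $N=\lceil k^5/\theta\rceil$. Round $p_v(0)$ and $p_v(1)$ down to multiples of $1/N$, and label $v$ by the result $\tilde p_v$. Let $f_c=\prod_{v\in c}\tilde p_v(b_{c,v})$ if these $k$ factors are spread, and $f_c=0$ otherwise. Then $0\le f_c\le k^{-4}$. By the previous paragraph, a uniformly random clause with uniform signs satisfies
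\[
\E_\mu f\ge2^{-k}(1-\theta-2k/N)\ge2^{-k}(1-2\theta).
\]
Apply \eqref{eq:first} with $2^F=\exp(-\theta k^4f)$. It holds with probability $1-o(1)$, because $b$ has bounded density. Since $e^{-y}\le1-(1-\theta)y$ for $0\le y\le\theta$, and at most $\eta n$ clauses lie outside $\CC$, we obtain
\begin{equation}\label{eq:phase1}
\sum_cf_c\ge(1-3\theta)2^{-k}m-\frac{3n\log(N+1)}{\theta k^4}-\eta n .
\end{equation}

It remains to pass from $f_c$ to $W'_c$. Abbreviate $p_v(b_{c,v})$ and $q_{v,c}(b_{c,v})$ to $\bar p_v$ and $\bar q_v$. If $f_c>0$, then any $k-1$ of the numbers $\bar p_v$ have product at most $k^{-4}+k/N\le2k^{-4}$. By \eqref{eq:DV} with $\theta/k$ in place of $\theta$,
\[
(\bar p_v-\bar q_v)_+\le\frac\theta k\,\bar p_v+\frac k\theta\,\KL(q_{v,c}\|p_v).
\]
Consequently
\[
W'_c\ge W_c-\sum_{v\in c}(\bar p_v-\bar q_v)_+\prod_{u\ne v}\bar p_u
\ge(1-\theta)f_c-\frac{2}{\theta k^3}\sum_{v\in c}\KL(q_{v,c}\|p_v).
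\]
The inequality between the two ends is trivial when $f_c=0$. By \eqref{eq:jump},
\[
\sum_c\E W'_c\ge(1-\theta)\sum_c\E f_c-\frac{160n}{\theta k}.
\]
Together with \eqref{eq:phase3} and \eqref{eq:phase1}, this proves the first claim.

\paragraph{The bound for Max-$k$-XOR}
Choose $t$ in the same way, now with $h_0=21\log^2k/k$. We omit terms $O(\sqrt\eta\,n)$; all other implied constants in this paragraph are absolute. Let $\chi_c=\prod_{v\in c}(-1)^{b_{c,v}}$, and let $a_v$ and $a'_{v,c}$ be the means of $(-1)^{x_v}$ under $p_v$ and $q_{v,c}$. By Pinsker's inequality, Cauchy--Schwarz and \eqref{eq:late},
\begin{equation}\label{eq:xor3}
\E\,\Adv(x)\le\sum_c\E\,\chi_c\prod_{v\in c}a'_{v,c}+O(\sqrt{mnh_0}).
\end{equation}
If there was no time with $h(t)\ge h_0$, each summand is at most $2\sqrt{\delta_c}$, and we are done.

Otherwise $\hat h\ge h_0/2$ with probability $1-O(\eta)$. On this event, concavity of the binary entropy shows that the average of $\min(p_v(0),p_v(1))$ exceeds $5\log k/k$. So the average of $a_v^2$ is at most $1-10\log k/k$. Round each $a_v$, independently and without bias, to an adjacent multiple $\tilde a_v$ of $1/k$. For every outcome of the rounding, the $(k-1)$-th power of the average of $\tilde a_v^2$ is at most $k^{-6}$. Apply \eqref{eq:first} to the labels $\tilde a_v$ and the two functions
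\[
F=\frac{k^3}{\sqrt\alpha}\,\chi_c\prod_{v\in c}\tilde a_v
\qquad\text{and}\qquad
F=\frac1k\sum_{v\in c}\prod_{u\ne v}\tilde a_u^2 ,
\]
both of which are bounded by $1$ in absolute value. Then average over the rounding. With $w_c=\max_{v\in c}\prod_{u\ne v}|a_u|$, this gives
\[
\sum_c\chi_c\prod_{v\in c}a_v\le O(k^{-3}\sqrt{mn}\log k),\qquad\sum_cw_c^2\le O(mk^{-5}+nk\log k).
\]
Finally let $d_c=\sum_{v\in c}|a'_{v,c}-a_v|$. Telescoping gives $|\prod_va'_{v,c}-\prod_va_v|\le w_cd_c+d_c^2$. Pinsker's inequality and \eqref{eq:jump} give $\sum_c\E d_c^2=O(k^3n)$. By Cauchy--Schwarz and $\alpha\ge k^7$, the sum in \eqref{eq:xor3} is at most $O(\sqrt{mn/k})$. This proves the second claim. \qed

\section{Theorem~\ref{thm:towers}: Two lemmas common to both cases}\label{sec:lemmas}

Call an arrangement \emph{$\gamma$-sparse} if all families of subspaces $U_v\subset E_v$ satisfy
\[
\sum_{c\in\CC}\dim R_c(U)\le\sum_v\dim U_v+\gamma n .
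\]
We first show that sparse arrangements have flags in which most variables are balanced. Then we give a criterion for sparsity.

Consider the following \emph{balancing procedure}. Start with $U_v(t)=0$ for all $t<T$. In each round, every variable that violates \eqref{eq:load} takes the first violating pair $(t,W)$ in some fixed order, and enlarges $U_v(t-1)$ to the preimage of $W$. After $i$ rounds, the flag of $v$ depends only on the arrangement within distance $i+1$ of $v$.

\begin{lemma}\label{lem:flags}
Suppose $\dim E_v\le K$ for all $v$. Then each variable violates \eqref{eq:load} in at most $KT$ rounds. If the arrangement is $\gamma$-sparse, then after every round at most $(\gamma+k^2K\alpha/T)n$ variables have $U_v(0)\ne0$.
\end{lemma}

\begin{proof}
Each move of $v$ increases $\sum_{t<T}\dim U_v(t)$, which gives the first claim. Let $U^0$ denote the initial flags, write $U(s-\xi)$ for the family $(U_u(s-\xi_u))_{u\in c}$, and put
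\[
\Psi=\sum_{c\in\CC}\sum_{s\ge0}\E_\xi\big[\dim R_c(U(s-\xi))-\dim R_c(U^0(s-\xi))\big]-2\sum_v\sum_{t<T}\dim U_v(t).
\]
For given $\xi$, a move $(t,W)$ of $v$ affects only the term $s=t-1+\xi_v$, and increases it by $\dim(W\cap O_{v,c}(t,\xi))$. So a move increases $\Psi$. This remains true when the moves of one round are made in succession, since enlarging the other flags can only enlarge $O_{v,c}(t,\xi)$. Hence $\Psi\ge0$ throughout.

For $s<T$ the sum over $c$ is at most $\sum_v\dim U_v(s)+\gamma n$, by sparsity and because $\xi\ge0$. For $s\ge T$ the bracket vanishes unless $\max_u\xi_u>s-T$, so these terms total at most $m\cdot kK\cdot\E\max_u\xi_u\le k^2Km$. Therefore
\[
T\sum_v\dim U_v(0)\le\sum_v\sum_{t<T}\dim U_v(t)\le T\gamma n+k^2Km. \qedhere
\]
\end{proof}

The \emph{rank} of a $j$-linear form $\tau$ over $\FF$ will mean its analytic rank $-\log\E(-1)^{\tau}$. A nonzero linear form has infinite rank. We use three known facts.
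\begin{enumerate}
\item[(R1)] Rank is subadditive~\cite{Lov}.
\item[(R2)] If $\tau'$ is a sum of multilinear forms in proper subsets of the $j$ arguments, then $|\E(-1)^{\tau+\tau'}|\le\E(-1)^\tau$~\cite{Lov}.
\item[(R3)] For $j\ge2$, a form of rank at most $\rho$ is a sum of $O_{j,\rho}(1)$ products of two multilinear forms in complementary nonempty sets of arguments~\cite{Jan,Mil}.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
Fix $j,K,\Delta,\rho,g$ and $\gamma>0$. There is an $N$ such that the following holds for every generic sequence, every $\omega_n\to\infty$ and all large $n$. Take an arrangement with $\dim E_v\le K$, and linear maps $a\mapsto\tau_{v,a}$ from each $E_v$ to the $j$-linear forms on a finite $\FF$-space $Z$. For $a=(a_v)$ write $\tau_a=\sum_v\tau_{v,a_v}$. Assume:
\begin{enumerate}
\item[(i)] There is a space $\GG$ of forms, of dimension at most $g$, such that for every relation $a\in R_c$ the form $\tau_a$ differs from a member of $\GG$ by a form of rank at most $\rho$. If $j=1$ and $Z$ is the space of sign vectors, it may instead differ by a linear combination of the signs of $c$.
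\item[(ii)] For independent uniform variables $u_1,\dots,u_N$, the space $\bigoplus_iE_{u_i}$ has a subspace, of expected codimension at most $\gamma N$, in which $\tau_a$ has rank at least $\omega_n$ for every $a\ne0$.
\end{enumerate}
Then the arrangement is $3\Delta\gamma$-sparse.
\end{lemma}

\begin{proof}
Fix subspaces $U_v\cong\FF^{d_v}$, and let $\bar d$ be the average of the $d_v$. We may assume that $d_v=0$ when $v$ has degree more than $\Delta$. Let $M$ be a large constant and put $s=M^j$. Choose independent uniform points $z_{i,l}\in Z$, for $i\le j$ and $l\le M$, and for a form $\tau$ put
\[
\tau(z)=\big(\tau(z_{1,l_1},\dots,z_{j,l_j})\big)_{l_1,\dots,l_j}\in\FF^s .
\]
Label $v$ by the linear map $\lambda_v:\FF^{d_v}\to\FF^s$ given by $a\mapsto\tau_{v,a}(z)$. The labels lie in a fixed finite set $\mathcal L$. Let $\mu$ be their empirical distribution.

We first show that $\mu$ has nearly full entropy. Take a nontrivial character of the labels of $u_1,\dots,u_N$ that involves only vectors $a$ in the subspace given by (ii). It contains a term $\tau_a(z_{1,l_1},\dots,z_{j,l_j})$ with $a\neq0$. Fixing all the other points and using (R2), we see that its mean is at most $2^{-\omega_n}$ in absolute value. Hence
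\[
H(\lambda_{u_1},\dots,\lambda_{u_N})\ge sN(\bar d-\gamma)-o(1).
\]
Given $z$, these labels are independent with law $\mu$, and their type is a sufficient statistic. So the left side is at most $N\,\E H(\mu)+|\mathcal L|\log(N+1)$. For $N$ large this gives $\E H(\mu)\ge s(\bar d-\gamma)-1$.

For a label $\lambda$ with domain $\FF^d$, put $\psi(\lambda)=\log(2^{sd}\mu(\lambda))$. Under $\mu$, the mean of $\psi$ is $s\bar d-H(\mu)$, and the mean of its negative part is at most $K+1$. So, with probability at least $1/2$ over $z$,
\begin{equation}\label{eq:psi}
\frac1n\sum_v\psi(\lambda_v)_+\le2(s\gamma+K+2).
\end{equation}

By (i) and (R3), for each relation $a\in R_c$ the vector $\tau_a(z)$ lies in a set $\Sigma_c\subset\FF^s$ of size $2^{O(M^{j-1})}$. This set depends only on the subspace $\GG(z)$, for which there are boundedly many possibilities, and, in the case with signs, on the signs that $z_{1,1},\dots,z_{1,M}$ give to $c$. For $k$ labels, let $\nu$ be the largest number of linearly independent vectors $(a_1,\dots,a_k)$ with $\sum_i\lambda_i(a_i)\in\Sigma_c$. For the labels of a clause in $\CC$ we have $\nu\ge\dim R_c(U)$. For uniformly random linear maps with given domains we have $\pr(\nu\ge y)\le(2^{kK-s}|\Sigma_c|)^y$. Hence the function $F_\mu=s\nu-\sum_{i\le k}\psi(\lambda_i)$ satisfies
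\[
\log\E_\mu2^{F_\mu}\le O(M^{j-1}).
\]
Choose $z$ for which both \eqref{eq:psi} and \eqref{eq:first} hold. We have $H(\mu)\le s\bar d+\log(K+1)$, and $\psi(\lambda_v)\le0$ for every variable of degree more than $\Delta$. Dividing \eqref{eq:first} by $s$ now gives
\[
\sum_{c\in\CC}\dim R_c(U)\le n\bar d+2\Delta\gamma n+O(n/M).
\]
It suffices to take $M$ large.
\end{proof}

\section{Theorem~\ref{thm:towers}: Case of polynomial algorithms}\label{sec:poly}

We use non-classical polynomials. A map $Q:\FF^{km}\to\mathbb R/\mathbb Z$ has degree at most $j$ if all its $(j+1)$-fold additive derivatives vanish. Ordinary polynomials are included by identifying $\FF$ with $\{0,1/2\}$. The $j$-fold derivative $d^jQ$ is then a $j$-linear form over $\FF$, and we call its rank the rank of $Q$ at level $j$. We use the following facts from~\cite{TZ}.
\begin{enumerate}
\item[(P1)] $2Q$ has degree at most $j-1$, and $Q-Q(0)$ takes values in $2^{-j}\mathbb Z/\mathbb Z$.
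\item[(P2)] If $Q$ has rank at least $\omega$, then $|\E e^{2\pi iQ}|\le2^{-\omega/2^j}$. This is the monotonicity of the Gowers norms.
\item[(P3)] If $Q$ has rank at most $\rho$, then $Q$ is a function of $O_{j,\rho}(1)$ polynomials of degree at most $j-1$ \cite[Theorem 1.20]{TZ}.
\end{enumerate}

Choose $\Delta$ so that at most $\eta n/2$ clauses repeat a variable or contain a variable of degree more than $\Delta$, and let $\CC$ initially consist of the other clauses. Let $\gamma>0$ be sufficiently small in terms of $\eta,\Delta,D,k,\alpha$.

\paragraph{Regularization}
For $j=D,D-1,\dots,1$ we construct a list of polynomials of degree at most $j$ for each variable, and one global list. All lists have bounded length. At level $D$ the list of $v$ is $P_v$. The global list initially contains the signs and the polynomials $P_v$ of $\lceil(2\alpha/\eta)^2\rceil$ clauses. By sampling, we can choose these clauses so that their average contribution to $S$ is within $\eta/(2\alpha)$ of $S/m$ in mean. The variable $\Gamma$ will record the values of all global polynomials, and so $\E|S-\E[S\mid\Gamma]|\le\eta n$.

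Suppose the lists of level $j$ are given, padded with zeros to a common length. A \emph{combination} is a sum of some of their members. Sample a uniform clause $c$ and independent uniform variables $w_1,w_2,\dots$. Record the ranks of all finite combinations of their lists and the global list. This is a random element of a countable power of $[0,\infty]$, and we pass to a subsequence along which its law converges. By (R1), in the limit the combinations of finite rank form a subspace.

In the limit, let $e_\ell$ be the expected dimension of the list of $w_{\ell+1}$ modulo that subspace, the global list, and the lists of $w_1,\dots,w_\ell$. By exchangeability $e_\ell$ is nonincreasing. Choose $\ell$ with $e_\ell\le\inf_ie_i+\gamma$, and add the lists of $w_1,\dots,w_\ell$ to the global list. Then for every $N$, the linear dependencies between the lists of $N$ further variables, each list being reduced modulo finite rank and the global list, have expected dimension
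\begin{equation}\label{eq:pin}
\sum_{i<N}(e_\ell-e_{\ell+i})\le\gamma N .
\end{equation}

Choose $\rho>0$ so that, with limiting probability at least $1-\gamma$, no combination of the lists of $c$, of $w_{\ell+1}$ and of the global list has rank in $[\rho,\infty)$. Take $N$ from Lemma~\ref{lem:sparse}, with $5\gamma$ in place of $\gamma$, and let $\omega_n\to\infty$ slowly enough. Call a variable or a clause \emph{clean} if no combination of its lists and the global list has rank in $[\rho,\omega_n]$. For a clean variable or clause, call a combination \emph{null} if its rank is less than $\rho$. By (R1) the null combinations form a subspace.

For a clean variable $v$, choose members of its list that form a basis modulo the null combinations and the global list, and let $E^j_v$ be the $\FF$-space with this basis. For the other variables put $E_v^j=0$. For a clean clause, let $R^j_c$ consist of the vectors that become null after adding a global combination. At level $1$ we also allow adding signs of $c$. By convergence in law, \eqref{eq:pin} and Markov's inequality, we can fix $w_1,\dots,w_\ell$ so that for large $n$:
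\begin{enumerate}
\item[(a)] all but a fraction $5\gamma$ of the variables, and of the clauses, are clean;
\item[(b)] the forms $d^jQ$ satisfy condition (ii) of Lemma~\ref{lem:sparse} with $5\gamma$;
\item[(c)] for all but a fraction $10\gamma$ of the pairs $u,v$, every nonzero vector of $E^j_u\oplus E^j_v$ has rank more than $\omega_n$, even after adding a global combination.
\end{enumerate}
Remove from $\CC$ the clauses that are not clean. Every variable of a clean clause is clean. At level $1$, also remove the boundedly many clauses whose signs are linearly dependent modulo the global list.

For $j>1$ we now form the lists of level $j-1$. Apply (P3) to each null combination of the global list, of a clean variable, or of a clause in $\CC$. Put the resulting polynomials in the global list, in the list of that variable, or in the list of the first variable of that clause, respectively. For each $Q$ in a list of level $j$, also put $2Q$ in the corresponding list of level $j-1$. The lengths stay bounded, since each variable lies in at most $\Delta$ clauses of $\CC$.

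At the end, set all the spaces of $v$ to zero if $v$ failed to be clean at some level. Such a variable lies in no clause of $\CC$. For small $\gamma$ we have $|\CC|\ge m-\eta n$.

\paragraph{The tower}
The \emph{bit} of a polynomial $Q$ is $0$ or $1$ according as $Q$ lies in $[0,1/2)$ or in $[1/2,1)$. Thus $Q$ equals a function of $2Q$ plus half its bit. Let $X^j_v$ be the functional that sends each basis polynomial of $E^j_v$ to its bit. Every member of the list of $v$ becomes null after adding suitable basis polynomials and global polynomials. By induction on $j$, it follows that $\Gamma$ and $X_v^{\le j}$ determine all the lists of $v$ up to level $j$. In particular $\Gamma$ and $X_v$ determine $x_v$.

A relation in $R^j_c$ says that a sum of basis polynomials is a function of $\Gamma$, $b_c$ and the lower lists of $c$. The same then holds for the sum of their bits, which is (T2). The arrangements are deterministic, and so will be the flags, so (T1) holds.

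Next, take boundedly many polynomials, each assigned to a level, such that every nonempty sum of polynomials of one level has rank more than $\omega_n$. We claim that their bits are jointly uniform up to $o(1)$. Consider a nontrivial character of these bits. Let $j$ be the highest level it involves, and let $Q$ be the sum of its polynomials of level $j$. By (P1) and Fourier expansion, the character is a bounded linear combination of functions $e^{2\pi i(Q+Q')}$ with $Q'$ of degree less than $j$. Each of these has mean $o(1)$ by (P2), which proves the claim.

Choose at each level a basis of the global list modulo null combinations. The bits of these polynomials are equivalent to $\Gamma$. So each value of $\Gamma$ has probability bounded away from zero, and the conditional law of $b$ has bounded density. Now apply the claim to these polynomials together with the signs of a clause $c\in\CC$ and, at each level, basis polynomials that form a basis of $(\bigoplus_{v\in c}E^j_v)/R^j_c$. This shows that $\delta_c=o(1)$ conditionally on each value of $\Gamma$, uniformly in $c$. In the same way $\delta_v=o(1)$, and (c) gives (T4).

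Finally, by (b) and Lemma~\ref{lem:sparse}, the arrangement of each level is $15\Delta\gamma$-sparse. Run the balancing procedure, with $T$ large, until it stops. By Lemma~\ref{lem:flags}, at most $16\Delta\gamma n$ variables are unbalanced at each level. For small $\gamma$ this gives (T3). \qed

\section{Theorem~\ref{thm:towers}: Case of elimination algorithms}\label{sec:elim}

Here $\Gamma$ is constant. Choose $\Delta$ and the initial set $\CC$ as in Section~\ref{sec:poly}, and let $\gamma$ be sufficiently small in terms of $\eta,\Delta,k,\alpha$ and the number of rounds.

Arrange the randomness in levels $Y^1,\dots,Y^J$. The first level consists of the signs. Each round then contributes two levels: the fair coins that decide which equations are discarded, and the solution vector. Every coordinate is located at a variable. Outside an event of probability $o(1)$, and given all earlier levels, $Y^j$ is uniform on the solution set of the surviving equations of level $j$. The levels of signs and of coins have no equations.

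Call a linear form in $Y^j$ \emph{derivable} if it is a sum of linear parts of surviving equations. These are exactly the forms whose value is fixed by the earlier levels. Since the equations are linearly independent, a form has at most one representation as a sum of written equations. We call the number of terms its \emph{length}. Two consequences follow.
\begin{enumerate}
\item[(D1)] A given form is derivable and has length more than $\ell$ with probability at most $(1-\sigma)^\ell$.
\item[(D2)] A representation of length at most $\ell$ uses only equations written within distance $2r\ell$ of the support of the form. Indeed, join two of its equations if they share an unknown. No connected component sums to zero, so each component meets the support.
\end{enumerate}

We choose radii $r_J\le r_{J-1}\le\dots\le r_1$ in this order, starting with $r_J=r$. Suppose $r_j$ has been chosen. Since the sum of the squared degrees is $O(n)$, there is a constant $K_j$ such that all but $\gamma n$ of the balls $B(v,r_j)$ contain at most $K_j$ coordinates of $Y^j$. The exceptional variables get zero spaces at all levels, and their clauses are removed from $\CC$. Choose $\ell$ with
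\begin{equation}\label{eq:ell}
kK_j2^{2kK_j}(1-\sigma)^\ell\le\gamma^2 .
\end{equation}
Let $E^j_v$ be the space of forms in the coordinates of $Y^j$ on $B(v,r_j)$, modulo the span of those that are derivable with length at most $\ell$. Represent it by a basis of coordinates, and let $X^j_v$ be evaluation at $Y^j$. Let $R^j_c$ be spanned by the images of those $k$-tuples of forms whose sum is derivable with length at most $\ell$. At level $1$, use instead the tuples whose sum is a combination of the signs of $c$. Choose $T\ge k^2K_j\alpha/\gamma$. The flags will be obtained by running the balancing procedure for a deterministic number of rounds, at most $\lceil K_jT/\gamma\rceil$.

By (D2) and the locality of the balancing procedure, we can now choose $r_{j-1}$ so large that the earlier levels on $B(v,r_{j-1})$ determine two things: all the level $j$ objects named in (T1), and the values of all the derivable forms used at $v$ and at its clauses. By induction on $j$, the data $X_v^{\le j}$ then determine $Y^{\le j}$ on $B(v,r_j)$. This gives (T1) and (T2).

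Given all earlier levels, $X^j_c$ is uniform subject to its relations, unless one of at most $2^{kK_j}$ forms is derivable with length more than $\ell$. By (D1) and \eqref{eq:ell}, each level contributes at most $\gamma^2+o(1)$ to $\delta_c$, and likewise to $\delta_v$.

Two uniformly chosen clauses are w.h.p.\ further apart than any fixed distance. By (D2), a short derivation on the union of their balls then splits into one derivation for each clause. So, except with probability $\gamma^2+o(1)$, the conditional law of their level $j$ data is a product of two laws, each determined by the earlier data of its own clause. By induction over the levels, the joint law of their data is within $J\gamma^2+o(1)$ of a product measure. The same holds for two variables. For small $\gamma$ this gives (T4) and $\E|S-\E S|\le\eta n$.

It remains to bound the number of unbalanced variables at level $j$. Condition on the earlier levels, and apply Lemma~\ref{lem:sparse} to linear forms on the solution space $Z$ of the homogeneous surviving equations, with $\GG=0$. Condition (i) holds by construction. For (ii), take $N$ uniform variables and any fixed $\ell'$. W.h.p.\ every derivation of length at most $\ell'$ on the union of their balls splits into derivations on the single balls. A longer derivation exists with probability at most $2^{NK_j}(1-\sigma)^{\ell'}$, and $\ell'$ is arbitrary. So w.h.p.\ we may take the subspace in (ii) to be the sum of the $E^j_{u_i}$ over those $u_i$ whose ball carries no derivable form of length more than $\ell$. By (D1) and \eqref{eq:ell}, its expected codimension is at most $\gamma^2N+o(1)$.

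By Markov's inequality, (ii) therefore holds with probability at least $1-2\gamma$ over the earlier levels, and on that event the arrangement is $3\Delta\gamma$-sparse. By the first claim of Lemma~\ref{lem:flags}, there is a number of rounds, at most $\lceil K_jT/\gamma\rceil$, after which the expected number of variables violating \eqref{eq:load} is at most $\gamma n$. We stop there. By the second claim, the expected number of unbalanced variables is then at most $(3\Delta+4)\gamma n$. For small $\gamma$ this gives (T3), and completes the proof of Theorem~\ref{thm:towers}. \qed

\end{document}
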